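# The exact complexity of alternating one-register tree automata and of safety XPath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurdziński and Lazić proved that nonemptiness of alternating one-register tree automata is decidable, both on finite data trees and with safety acceptance on infinite ones. They left open the complexity of safety nonemptiness and of satisfiability for safety forward XPath. We settle both questions: the first problem is Ackermann-complete and the second is ExpTime-complete. We also lower the upper bound on finite trees from hyper-Ackermannian to Ackermannian, which is optimal. Finally, we extend the decidability theorems for automata to densely ordered data, where the problems are hyper-Ackermann-complete.

## 1. Introduction

We use the classes Ack $=\mathbf F_\omega$ and HAck $=\mathbf F_{\omega^\omega}$ of Schmitz [17]. An Ack-hard problem is not primitive recursive.

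### Previous results

Jurdziński and Lazić [14] introduced forward alternating tree automata with one register, ATRA₁. They proved the following.

- Nonemptiness over finite data trees is decidable and not primitive recursive.
- With safety acceptance, nonemptiness is decidable and not elementary. Inclusion is decidable and not primitive recursive.
- Satisfiability of safety forward XPath with DTDs is decidable.

Their concluding section asks for the complexity of safety nonemptiness and of safety forward XPath. I know of no later progress on either question. On data *words*, safety nonemptiness is ExpSpace-complete [15].

On finite trees, Figueira [10] extended decidability to the stronger model ATRA(guess, spread), to ordered data, and to forward XPath with unrestricted data comparisons.

The algorithms of [14] and [10] rely on a well-quasi-order on finite sets of configurations. Its bad sequences were bounded by Abriola, Figueira and Senno [2] and then by Balasubramanian [3]. For sets of $d$-dimensional vectors the bound of [3] lies at level $\omega^{d-1}$ of the fast-growing hierarchy, and it is tight for that order. Since $d$ grows with the automaton, this gives a hyper-Ackermannian upper bound for ATRA₁ on finite trees. It is the best published bound I know of.

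### New results

**Theorem 1.** For ATRA₁, each of the following problems is Ack-complete:

- (a) nonemptiness with safety acceptance;
- (b) nonemptiness over finite trees;
- (c) inclusion of safety automata;
- (d) nonemptiness of Boolean combinations of finite-tree, safety and co-safety languages.

If the data are rationals and the automata can compare them by $<$, then all four problems are decidable and HAck-complete. In both settings, hardness in (a) holds for automata without disjunction.

Density of the order matters: over $(\mathbb N,<)$, problem (a) is undecidable (Proposition 5).

**Theorem 2.** Over finite trees, the following problems are Ack-complete:

- nonemptiness of ATRA(guess, spread);
- nonemptiness of the incrementing tree counter automata of [14];
- satisfiability of forward XPath with DTDs, in the sense of either [14] or [10].

With ordered data, nonemptiness of ATRA(guess, spread) is HAck-complete.

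**Theorem 3.** Satisfiability of safety forward XPath with DTDs is ExpTime-complete. So is satisfiability of Regular XPath with *all* axes and unrestricted tests $\ne$, provided that tests $=$ occur only under an odd number of negations. The latter holds over finite trees and over arbitrary trees, relative to any parity tree automaton on the labels.

The finite-tree lower bounds in these theorems are inherited from known results, as is the non-primitive-recursiveness of (c). The new contributions are the upper bounds and the lower bounds for safety nonemptiness.

### Sources of ideas

The lower bound lets one player challenge the other's decrement, a standard device in counter games. The upper bounds combine backward saturation [1] with the analysis of a single branch of a shortest derivation, as used for substructural logics and branching counter systems [20, 16]. The proof of Theorem 3 builds a model with few equalities. It is related in spirit to the treatment of non-mixing constraints on finite trees in [7].

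## 2. Preliminaries

### Trees and automata

A *data tree* is a nonempty prefix-closed subset of $\{0,1\}^*$ in which every node has zero or two children. Each internal node carries a letter from a finite alphabet $\Sigma$ and a datum from $\mathbb Q$. As in [14], input trees have an internal root. Auxiliary trees may consist of a single leaf.

An *ordered automaton* is a tuple $\mathcal A=(\Sigma,Q,q_I,F,\delta)$. The function $\delta$ maps $Q\times\Sigma\times\{<,=,>\}$ to positive Boolean formulas over $\top$, $\bot$ and the atoms
$$q(j,\mathsf{keep}),\quad q(j,\mathsf{store})\qquad(q\in Q,\ j\in\{0,1\}).$$
It is an *equality automaton* if always $\delta(q,a,<)=\delta(q,a,>)$. Equality automata are exactly the ATRA₁.

A *thread* is a pair $(q,r)\in Q\times\mathbb Q$. A *configuration* is a finite set of threads, and it is *final* if all its states lie in $F$.

A *step* $G\to(H_0,H_1)$ on a letter $a$ and a datum $d$ is obtained as follows. For each $(q,r)\in G$, take the formula $\delta(q,a,\bowtie)$ where $r\bowtie d$, and choose a set of its atoms that satisfies it. A chosen atom $q'(j,\mathsf{keep})$ puts $(q',r)$ into $H_j$. A chosen atom $q'(j,\mathsf{store})$ puts $(q',d)$ into $H_j$. The definition in [14] also allows superfluous threads, which does not affect acceptance.

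A *run from $G$* labels the nodes of a tree by configurations, with $G$ at the root and a step at every internal node. It is *final* if all leaf configurations are final. For runs from $\{(q_I,d)\}$, where $d$ is the root datum, define:

- $L^{\rm saf}(\mathcal A)$, the trees that have a final run;
- $L^{\rm fin}(\mathcal A)$, the finite trees that have a final run;
- $L^{\rm cos}(\mathcal A)$, the trees that have a final run that is empty below some depth.

Safety and co-safety languages are each effectively closed under union and intersection, and complementation exchanges the two classes [14, Proposition 2.2]. The constructions are disjoint union and dualisation. They apply unchanged to ordered automata.

### Ordering configurations

A *renaming* is a bijection of $\mathbb Q$, required to be increasing in the ordered setting. Write $G'\sqsubseteq G$ if some renaming maps $G'$ into $G$. Let $\|G\|$ be the number of distinct data in $G$. Steps commute with renamings and can be restricted to subsets of threads. Hence:

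> **(M)** If $G\to(H_0,H_1)$, then $\|H_j\|\le\|G\|+1$. If also $G'\sqsubseteq G$, then there is a step $G'\to(H_0',H_1')$ with $H_j'\sqsubseteq H_j$.

Let $n=|Q|$ and let $\Gamma$ be the set of nonempty subsets of $Q$. The *bundle* of a datum $r$ in $G$ is $\{q:(q,r)\in G\}$. The word $w(G)\in\Gamma^*$ lists the nonempty bundles in increasing order of their data.

The *code* of $G$ is $w(G)$ in the ordered setting, and its vector of letter counts in the equality setting. Words are ordered as scattered subwords, and vectors componentwise. If the code of $G'$ is below the code of $G$, then $G'\sqsubseteq G$.

A sequence is *bad* if there are no $i<j$ with $x_i\le x_j$. The codes of a bad sequence of configurations therefore form a bad sequence. We use the length function theorems of [11, 18], together with the robustness results of [17, §§3–5], in the following form.

**Fact A.** Fix an increasing elementary function $f$. Let $X_m$ be one of:

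- $\mathbb N^m$ with the maximum norm, in which case put $\alpha=\omega$;
- the words over $m$ letters with length as norm, in which case put $\alpha=\omega^\omega$.

There is $p\in\mathscr F_{<\alpha}$ such that every bad sequence $x_0,x_1,\dots$ in $X_m$ with $|x_i|\le f(m+i)$ has fewer than $F_\alpha(p(m))$ terms. If $m$ is elementary in the input size, then computing this bound and running for a time elementary in it stays within $\mathbf F_\alpha$.

## 3. Lower bounds

A *program* has a finite set $P$ of lines, one of which is initial. Each line has one of the forms

- `error`,
- `goto p₀ or p₁`,
- `op; goto p′`.

We use two kinds of storage, each based on a finite set $C$.

- A *reset program* has a counter for each $c\in C$, initially zero. Its operations are `inc c`, `dec c` and `reset c`. A decrement of zero blocks.
- A *channel program* stores a word over $C$, initially empty. The operation `write c` appends $c$. The operation `read c` deletes the shortest prefix ending in $c$, and blocks if there is no $c$.

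**Fact B.** Reachability of `error` is Ack-hard for reset programs [19] and HAck-hard for channel programs [5]. See also [17, §6].

The second result is usually stated for channels that may lose arbitrary letters. The reachable lines are the same. Every execution in our sense is a lossy execution. Conversely, by induction along any lossy execution, our semantics can follow the same instructions while holding a superword of the lossy content.

### The automaton

Given a program, we build an automaton $\mathcal A$ whose input tree must unfold all executions. The input may abandon an execution by claiming that it is blocked, and the stored threads refute any false claim.

The alphabet is $P\cup\{z_c:c\in C\}$, where $z_c$ claims that no $c$ is available. The states are the lines $p\in P$ and *token states* $t_c$ for $c\in C$. The initial state is the initial line, and $F=\emptyset$.

A *control thread*, that is, a thread in a state $p\in P$, ignores its register.

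- If $p$ is `goto p₀ or p₁`, then on the letter $p$ its formula is $p_0(0,\mathsf{keep})\wedge p_1(1,\mathsf{keep})$.
- If $p$ is `op; goto p′`, then on the letter $p$ its formula is $p'(0,\mathsf{keep})$. When `op` is `inc c` or `write c`, we add the conjunct $t_c(0,\mathsf{store})$.
- If $p$ performs `dec c` or `read c`, then on the letter $z_c$ its formula is $\top$.
- In every other case its formula is $\bot$.

A token $(t_c,r)$ at a node with datum $d$ behaves as follows. Here *pass* stands for $t_c(0,\mathsf{keep})$.

| Letter | Formula |
|---|---|
| a branching line | $t_c(0,\mathsf{keep})\wedge t_c(1,\mathsf{keep})$ |
| a line with `inc c` | $\bot$ if $r=d$; otherwise pass |
| a line with `dec c` | $\top$ if $r=d$; otherwise pass |
| a line with `reset c` | $\top$ |
| a line operating on another counter | pass |
| a line with `write b` | pass if $r<d$; otherwise $\bot$ |
| a line with `read b` | pass if $r>d$; $\bot$ if $r<d$ and $b=c$; otherwise $\top$ |
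| $z_b$ | $\bot$ if $b=c$; otherwise $\top$ |
| an error line | $\bot$ |

The automaton has polynomial size and no disjunction. For a reset program it is an equality automaton.

**Lemma 4.** $L^{\rm saf}(\mathcal A)\neq\emptyset$ if and only if `error` is unreachable.

*Proof.* A set of tokens *represents* a counter valuation $v$ if it has exactly $v(c)$ threads in state $t_c$ for each $c$. It represents a word $c_1\cdots c_k$ if it has the form $\{(t_{c_1},r_1),\dots,(t_{c_k},r_k)\}$ with $r_1<\dots<r_k$.

Suppose there is a final run. We prove the following by induction on executions.

> (∗) For every reachable pair $(p,s)$ of a line and a storage content, the configuration at some node contains a thread in state $p$ and a set of tokens representing $s$.

For the initial pair, take the root. Now let a node witness $(p,s)$, and suppose the program can move from $(p,s)$. The node is internal because $F=\emptyset$.

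The control thread permits only the letter $p$, or the letter $z_c$ if $p$ performs `dec c` or `read c`. In the latter case the operation is enabled, so a token $t_c$ is present, and it rejects $z_c$. The letter is therefore $p$.

At a branching line, both children receive all tokens and the appropriate control threads. At any other line, consider the left child. Let $d$ be the current datum.

- For `inc c`, the datum $d$ differs from the registers of all tokens $t_c$. So the new token is an additional one.
- For `dec c`, at most one token $t_c$ disappears.
- For `reset c`, only tokens $t_c$ disappear.
- For `write c`, the datum $d$ exceeds the registers of all tokens. So $c$ is appended.
- For `read c`, let $c_j$ be the first $c$ in $s$. Its token forces $d\le r_j$. So the tokens numbered $j+1,\dots,k$ all pass.

In each case the child contains a representation of the new content. This proves (∗). A thread in an error state can occur neither at an internal node nor at a leaf, so `error` is unreachable.

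Conversely, suppose `error` is unreachable. We build a tree and a run from the top down. Each configuration will either be empty, or consist of one control thread $p$ and tokens representing some $s$ with $(p,s)$ reachable.

A node with an empty configuration becomes a leaf. If $(p,s)$ is blocked for lack of $c$, label the node $z_c$. All formulas are then $\top$, and both children get the empty configuration. Otherwise label the node $p$ and choose its datum as follows:

- for `inc c`, a datum held by no token $t_c$;
- for `dec c`, the datum of some token $t_c$;
- for `write c`, a datum above those of all tokens;
- for `read c`, the least datum of a token $t_c$;
- otherwise, any datum.

By the table, the invariant is preserved. The resulting run is final. ∎

Both Ack and HAck are closed under complement, so Fact B and Lemma 4 give the lower bounds in Theorem 1(a). Those in (c) and (d) follow, since emptiness is inclusion in the empty language.

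The lower bounds in (b) hold already for words. This follows from [8, 19] for equality and from [12, 5] for order; see [17, §6].

**Proposition 5.** If the data are restricted to $(\mathbb N,<)$, then safety nonemptiness is undecidable.

*Proof.* Boundedness of reset Petri nets is undecidable [9]. Hence so is boundedness of the counters of a reset program with no error line. Intersect the automaton of such a program with the safety automaton stating that no datum exceeds the root datum.

If a tree with root datum $B$ is accepted, then (∗) bounds every counter by $B+1$. Conversely, if all counters are bounded by $B$, the construction in Lemma 4 can use root datum $B$ and choose all data from $\{0,\dots,B\}$. ∎

## 4. Upper bounds

We treat the two settings together. Let $\alpha=\omega$ for equality automata and $\alpha=\omega^\omega$ for ordered automata.

### 4.1 Safe configurations

Let $S$ be the set of configurations from which there is a final run on some tree. Let $S_0$ contain all configurations, and put
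$$S_{i+1}=\{G: G\text{ is final, or } G\to(H_0,H_1)\text{ for some }H_0,H_1\in S_i\}.$$
By induction and (M), the sets $S_i$ decrease, contain $S$, and are downward closed for $\sqsubseteq$.

**Lemma 6.** There is an elementary function $e$ such that every $G\notin S_i$ has a subset $G'\notin S_i$ with $\|G'\|\le e(n,i)$.

*Proof.* Define a relation $\tau\models_i(q,r)$ between trees and threads. For $i=0$ it always holds. If $\tau$ is a leaf, then $\tau\models_{i+1}(q,r)$ means $q\in F$.

Otherwise, let $\tau$ have root label $(a,d)$ and subtrees $\tau_0,\tau_1$. Then $\tau\models_{i+1}(q,r)$ means that the transition formula of $(q,r)$ on $(a,d)$ is true, when $q'(j,\mathsf{keep})$ is read as $\tau_j\models_i(q',r)$ and $q'(j,\mathsf{store})$ as $\tau_j\models_i(q',d)$.

By induction on $i$, we have $G\in S_i$ if and only if some tree $\tau$ satisfies $\tau\models_i\theta$ for all $\theta\in G$.

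Fix $\tau$, and let $d_1<\dots<d_k$ be the data occurring at depth less than $i$. Then $k<2^i$. Again by induction, the truth of $\tau\models_i(q,r)$ depends only on $q$ and on the comparisons of $r$ with $d_1,\dots,d_k$.

Let $B_j$ be the set of states $q$ for which it holds at $r=d_j$. Let $A_0,\dots,A_k$ be the corresponding sets for the $k+1$ open intervals cut out by the $d_j$. Write $\Gamma(A)$ for the set of nonempty subsets of $A$. Each interval is infinite, so the words of the configurations satisfied by $\tau$ form exactly the language
$$\Gamma(A_0)^*\,(\Gamma(B_1)\cup\{\varepsilon\})\,\Gamma(A_1)^*\cdots(\Gamma(B_k)\cup\{\varepsilon\})\,\Gamma(A_k)^*.$$

This language has a nondeterministic finite automaton with $k+1\le2^i$ states. As $\tau$ varies, at most $2^i\,2^{n2^{i+1}}$ such languages arise. Their union $W$ therefore has a deterministic automaton with at most
$$e(n,i)=2^{\,4^i\,2^{n2^{i+1}}}$$
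states.

Configurations with the same word differ by an increasing bijection of $\mathbb Q$. Hence $G\in S_i$ if and only if $w(G)\in W$. If $w(G)\notin W$, removing loops from the deterministic run gives a subword outside $W$ of length at most $e(n,i)$. This subword is the word of a subset of $G$. ∎

Apply Fact A with $m=2^n$ and an elementary $f$ such that $f(m+i)\ge e(n,i+1)$ and $f(m+i)\ge i+1$. Let $N$ be the resulting bound.

**Lemma 7.** $S=S_N$.

*Proof.* Suppose $S_0\supsetneq S_1\supsetneq\dots\supsetneq S_N$. For each $i<N$, take an element of $S_i\setminus S_{i+1}$ and shrink it by Lemma 6. By downward closure, this gives
$$G_i\in S_i\setminus S_{i+1},\qquad \|G_i\|\le e(n,i+1).$$
If $i<j$ and $G_i\sqsubseteq G_j$, then $G_i\in S_j\subseteq S_{i+1}$, which is false. So the codes of $G_0,\dots,G_{N-1}$ form a bad sequence, contradicting Fact A.

Thus $S_i=S_{i+1}$ for some $i<N$, and the chain is constant from then on. Every configuration in $S_N$ is therefore final or has a step to two configurations in $S_N$. Repeating such steps builds a tree with a final run. Hence $S_N\subseteq S$. ∎

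### 4.2 Short derivations

Let $(X,\le)$ be a quasi-order with *rules* $x\vdash Y$, where $Y\subseteq X$ is finite. A *derivation* of $x$ is a finite tree with root $x$ in which every node, together with its set of children, is a rule. Let $h(x)$ be the least number of levels in a derivation of $x$, or $\infty$ if there is none.

Call the rules *compatible* if, whenever $x'\le x$ and $x\vdash Y$, one of the following holds:

1. $x'\le y$ for some $y\in Y$;
2. $x'\vdash Y'$ for some $Y'$ each of whose elements lies below an element of $Y$.

**Lemma 8.** Suppose the rules are compatible and $h(x)=k<\infty$. Then there is a bad sequence $x=x_0,\dots,x_{k-1}$ in which each $x_{i+1}$ belongs to the right side of a rule for $x_i$.

*Proof.* We first show, by induction on finite $h(x)$, that $x'\le x$ implies $h(x')\le h(x)$. Let $x\vdash Y$ begin a shortest derivation, so that $h(y)<h(x)$ for all $y\in Y$. In case 1, the induction hypothesis gives $h(x')<h(x)$. In case 2, it gives $h(y')<h(x)$ for all $y'\in Y'$, and so $h(x')\le h(x)$.

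Now, while $h(x_i)>1$, choose a child $x_{i+1}$ in a shortest derivation of $x_i$ with $h(x_{i+1})=h(x_i)-1$. Since $h$ is monotone and strictly decreases along this sequence, the sequence is bad. ∎

This argument compares single configurations along a branch. It avoids the order on *sets* of configurations, which caused the earlier hyper-Ackermannian bound.

### 4.3 Completing the proof of Theorem 1

It suffices to treat (d), which contains (a), (b) and the complement of (c).

Finiteness of a tree is a co-safety property: use one final state that is sent to both children. By the closure properties and disjunctive normal form, problem (d) reduces to exponentially many questions of the form
$$L^{\rm saf}(\mathcal A)\cap L^{\rm cos}(\mathcal B)\ne\emptyset. \tag{1}$$

Take the disjoint union of $\mathcal A$ and $\mathcal B$, and add a nonfinal state $q_*$. On a letter $a$, the formula of $q_*$ is the conjunction of the two initial formulas for $(a,=)$, with every $\mathsf{keep}$ replaced by $\mathsf{store}$. Put $G_*=\{(q_*,0)\}$. Below the root, the runs from $G_*$ are exactly the unions of a run of $\mathcal A$ and a run of $\mathcal B$.

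Let $S$ and $N$ refer to this combined automaton, and consider the following rules:

- $G\vdash\{H_0,H_1\}$ for every step $G\to(H_0,H_1)$;
- $G\vdash\emptyset$ if $G$ is final;
- $G\vdash\emptyset$ if $G\in S$ and all states of $G$ belong to $\mathcal A$.

Then (1) holds if and only if $G_*$ is derivable. Given the two runs, cut their union at a positive depth where the run of $\mathcal B$ is empty. This gives a derivation. Conversely, given a derivation, put a leaf at each use of the second rule, and attach a tree with a final run at each use of the third. The attached runs contain no states of $\mathcal B$, so the run of $\mathcal B$ is empty below some depth.

The rules are compatible with $\sqsubseteq$, by (M) and because the conditions of the last two rules are downward closed. Suppose $G_*$ is derivable. By (M), the $i$-th term of the sequence from Lemma 8 has at most $i+1$ data. Fact A then gives $h(G_*)<N$.

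The algorithm searches recursively for a derivation with fewer than $N$ levels. By Lemma 7, it can test membership in $S$ by unfolding the definition of $S_N$, which takes $N$ further levels. Every configuration it meets has at most $2N+1$ data.

Up to increasing renaming, a step is specified by a letter, the position of the current datum among the stored data, and a set of atoms for each thread. The total time is therefore elementary in $N$ and the input size. By Fact A, the problem is in $\mathbf F_\alpha$. ∎

## 5. Proof of Theorem 2

The lower bounds follow from those for words cited in Section 3 and, for XPath, from [14, §5] and [13]. We prove the upper bounds.

A finite component $j\in\{0,\dots,k\}$, compared by equality, can be coded by the pair $(j,k-j)$. So Fact A also covers vectors with a finite control state.

**Guess and spread.** We recall the semantics of [10]. A node configuration consists of a letter, the current datum, a finite set of threads, and a node type saying whether a first child and a next sibling exist.

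A *non-moving step* selects one thread and does one of the following:

- removes it after a successful test;
- replaces it by one or two threads with the same register value;
- replaces it by a thread holding the current datum or, for *guess*, an arbitrary datum;
- for $\mathit{spread}(q,q')$, replaces it by the threads $(q',r)$ for all threads $(q,r)$ present.

A spread is enabled only when every thread is waiting to spread or to move. A *moving step* is enabled when every thread is waiting to move in an existing direction. It passes the threads to the first child and the next sibling. A run accepts when all threads have been removed.

Take these steps as rules, allowing a moving step to choose the type, letter and datum of each new node. Add $x\vdash\emptyset$ whenever $x$ has no threads. The automaton is nonempty if and only if an initial node configuration is derivable.

Put $x'\le x$ if their types and letters agree, and some renaming maps the current datum of $x'$ to that of $x$ and the threads of $x'$ into those of $x$. To check compatibility, apply the renaming, so that the threads of $x'$ form a subset of those of $x$. The enabling conditions for spreading and moving pass to subsets.

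- If $x$ makes a non-moving step to $y$ and the selected thread is not in $x'$, then $x'\le y$.
- In every other case, $x'$ can apply the same rule and obtain subsets of the resulting thread sets.

Each rule adds at most one datum to a configuration. In the equality setting, code a configuration by the counts of the bundles of its non-current data, together with a finite component holding the type, the letter and the current datum's bundle. In the ordered setting, use the word of bundles, with that finite component as a special letter at the position of the current datum.

In both settings, order between codes implies order between configurations. Lemma 8 and Fact A bound the height of a shortest derivation, and exhaustive search gives membership in Ack and HAck respectively.

**Incrementing tree counter automata.** Take as rules the lazy transitions from the proof of [14, Theorem 2.5], and add $(q,v)\vdash\emptyset$ for final $q$. One extra control bit ensures that the root is internal. Property (∗) in that proof says that any transition from a valuation can be matched by a lazy transition from any smaller valuation, with a smaller result. So derivability characterises nonemptiness, and the rules are compatible. A lazy transition increases a counter by at most one. Lemma 8 and Fact A apply again.

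**Forward XPath.** Satisfiability with DTDs reduces to nonemptiness of ATRA(guess, spread) [10]. The reduction is an explicit syntactic construction, and in particular is primitive recursive. Ack is closed under such reductions. ∎

## 6. Proof of Theorem 3

### 6.1 The logic

In this section, "node" means internal node, and data are compared only for equality. Formulas are given by
$$\varphi::=a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\pi\rangle\mid\langle\pi=\pi'\rangle\mid\langle\pi\ne\pi'\rangle.$$

A path $\pi$ is a nondeterministic finite automaton. Its transitions are labelled by $\varepsilon$, by the child moves $\downarrow_0,\downarrow_1$, by their converses, or by tests $[\varphi]$. From a node $x$, it selects the endpoints of its accepting walks.

The formula $\langle\pi\rangle$ says that some node is selected. The formula $\langle\pi\bowtie\pi'\rangle$ says that $\pi$ and $\pi'$ select nodes whose data are related by $\bowtie$. Subformulas may be shared.

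An occurrence of a subformula is *positive* if it lies under an even number of negations, counting through tests, and *negative* otherwise. Call $\varphi$ *admissible* if it has no positive occurrence of a test $\langle\pi=\pi'\rangle$.

**Proposition 9.** Given an admissible $\varphi$ and a parity tree automaton $\mathcal T$ on the labels, one can decide in exponential time whether some data tree accepted by $\mathcal T$ satisfies $\varphi$ at its root. The same holds for finite trees.

We will replace the data by a certificate with polynomially many bits per node, and then use the following theorem.

**Fact C** (Vardi [21]). Nonemptiness of a two-way alternating parity automaton on infinite binary trees, with $k$ states and a transition table of size $s\ge2$, is decidable in time $s^{\mathrm{poly}(k)}$.

### 6.2 Certificates

Let $Z$ be the disjoint union of the state sets of all paths in $\varphi$, together with a new state $f$. Add an $\varepsilon$-transition from each accepting state to $f$. Write $s_\pi$ for the initial state of $\pi$.

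Fix a labelled tree without data. A *marking* assigns a set $X_\psi$ of nodes to each subformula $\psi$. It determines a graph whose vertices are the pairs $(x,s)$ of a node and a state in $Z$. There is an edge $(x,s)\to(y,s')$ whenever a transition from $s$ to $s'$ leads from $x$ to $y$. Here a test $[\psi]$ is enabled exactly at the nodes of $X_\psi$.

The vertices $(x,f)$ are *terminal*. A vertex is *live* if it can reach a terminal one. Given data on the tree, let $V(v)$ be the set of data at the nodes of the terminal vertices reachable from $v$.

Form a graph $H$ by keeping only the live vertices and adding, for each live $v$, a *twin* $\hat v$ and an edge $v\to\hat v$. The twin is located at the same node as $v$. It will stand for one chosen element of $V(v)$. Two vertices of $H$ are *close* if their nodes are equal or adjacent.

A *certificate* consists of a marking, a function $\sigma$, and two relations $R,I$ on close pairs of vertices of $H$. The relation $R$ stands for reachability, and $I$ for having a value in common. They must satisfy the following conditions.

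**(C1)** The function $\sigma$ maps each live nonterminal vertex to a live successor. Iterating $\sigma$ always leads to a terminal vertex.

**(C2)** $R$ contains the edges of $H$. The relation $I$ is symmetric and contains all pairs $(\hat v,\hat v)$ and $(\hat v,\widehat{\sigma(v)})$.

**(C3)** For pairwise close $z_1,z_2,z_3$:

- $R(z_1,z_2)$ and $R(z_2,z_3)$ imply $R(z_1,z_3)$;
- $R(z_1,z_2)$ and $I(z_2,z_3)$ imply $I(z_1,z_3)$;
- if $z_2$ is a twin, then $I(z_1,z_2)$ and $I(z_2,z_3)$ imply $I(z_1,z_3)$.

**(C4)** The root lies in $X_\varphi$. The marking interprets letters, negation and conjunction in the usual way. For every node $x$, with $u=(x,s_\pi)$ and $v=(x,s_{\pi'})$:

- $x\in X_{\langle\pi\rangle}$ iff $u$ is live;
- $x\in X_{\langle\pi=\pi'\rangle}$ iff $u,v$ are live and $I(u,v)$;
- $x\in X_{\langle\pi\ne\pi'\rangle}$ iff $u,v$ are live and *separated*.

Here $u,v$ are *separated* if $I(\hat u,\hat v)$ fails, or if $I(\hat w,\hat w')$ fails for some edge $w\to w'$ between live vertices with $w$ reachable from $u$ or $v$.

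The next lemma explains this last condition.

**Lemma 10.** Suppose the tree has data, and each twin has a value $\rho(\hat v)\in V(v)$. Suppose that close twins are $I$-related exactly when their values are equal. Then live vertices $u,v$ at the same node are separated if and only if there are $d\in V(u)$ and $d'\in V(v)$ with $d\ne d'$.

*Proof.* Both sets are nonempty, so such $d,d'$ exist exactly when $V(u)\cup V(v)$ has at least two elements. If $u,v$ are separated, the witnessing twins have two different values in this union.

If they are not separated, then the twins of all live vertices reachable from $u$ or $v$ have the same value. The twin of a terminal vertex has the datum of that vertex's node. So the union is a singleton. ∎

The key point is that the local rules (C3) control equalities at arbitrary distance.

**Lemma 11.** Let $z_0,\dots,z_k$ be vertices of $H$ with $k\ge2$. Suppose that consecutive vertices are close, and that $z_0,z_k$ are close. Then $z_{j-1},z_j,z_{j+1}$ are pairwise close for some $0<j<k$.

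*Proof.* Let $K$ consist of the nodes of $z_0$ and $z_k$. If all the vertices are located in $K$, any $j$ works. Otherwise choose $z_j$ whose node $x$ is farthest from $K$, so that $0<j<k$. Both $z_{j-1}$ and $z_{j+1}$ are located either at $x$ or at the unique neighbour of $x$ towards $K$. ∎

**Lemma 12.** A labelled tree has a certificate if and only if it has a data labelling satisfying $\varphi$.

*Proof.* **From data to a certificate.** Let $X_\psi$ be the set of nodes where $\psi$ is true. Choose $\sigma$ along shortest paths to terminal vertices. Let $\rho(\hat v)$ be the datum reached from $v$ by iterating $\sigma$. For each vertex $z$ of $H$, put
$$U(z)=\{\rho(\hat w):\hat w\text{ is reachable from }z\text{ in }H\}. \tag{2}$$
Then $U(v)=V(v)$ for live $v$, and $U(\hat v)=\{\rho(\hat v)\}$.

On close pairs, let $R$ be reachability in $H$, and let $I(z,z')$ mean $U(z)\cap U(z')\neq\emptyset$. Conditions (C1) and (C2) hold by construction. Condition (C3) holds because $R(z,z')$ implies $U(z)\supseteq U(z')$, and because twins have singleton value sets. Condition (C4) follows from the semantics and Lemma 10.

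**From a certificate to data.** By (C2), the transitive closure of the restriction of $I$ to twins is an equivalence relation. Give its classes pairwise distinct data. Let $\rho(\hat v)$ be the datum of the class of $\hat v$, and give each node $x$ the datum of the twin of $(x,f)$.

By (C1) and (C2), we have $\rho(\hat v)\in V(v)$. Defining $U$ by (2), we again get $U(v)=V(v)$. We claim that
$$z,z'\text{ close and }U(z)\cap U(z')\ne\emptyset\quad\Longrightarrow\quad I(z,z'). \tag{3}$$

Under this hypothesis, $z$ and $z'$ reach equivalent twins. So there is a chain from $z$ to $z'$ consisting of some $R$-links, then at least one $I$-link, then some reversed $R$-links. In this chain, every vertex lying between two $I$-links is a twin.

Take a shortest chain of this form. If it has two or more links, Lemma 11 gives two consecutive links whose three vertices are pairwise close. By (C3) and the symmetry of $I$, these links can be merged:
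$$RR\mapsto R,\qquad RI\mapsto I,\qquad II\mapsto I,\qquad IR^{-1}\mapsto I,\qquad R^{-1}R^{-1}\mapsto R^{-1}.$$
The result is a shorter chain of the same form, a contradiction. So the chain is a single $I$-link, which proves (3).

In particular, close twins are $I$-related exactly when their values are equal, so Lemma 10 applies. Consequently, when the tests inside paths are interpreted by the marking:

- the marks of $\langle\pi\rangle$ and $\langle\pi\ne\pi'\rangle$ are exactly correct;
- by (3), every node satisfying $\langle\pi=\pi'\rangle$ is marked with it.

We now show by induction on subformulas $\psi$ that:

- if $\psi$ occurs positively, it is true at every node of $X_\psi$;
- if $\psi$ occurs negatively, every node where it is true lies in $X_\psi$.

Letters and Boolean connectives are immediate. In a positive path formula, the tests occur positively. Every walk allowed by the marking is therefore a real walk. By admissibility the formula is not an equality test, so its mark implies its truth.

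In a negative path formula, the tests occur negatively. Every real walk is therefore allowed by the marking, so truth implies the mark.

Since the root lies in $X_\varphi$, it satisfies $\varphi$. ∎

*Proof of Proposition 9.* At each node, store its marks, a liveness bit for each state, and the transitions chosen by $\sigma$. Store each pair in $R$ or $I$ at the deeper of its two nodes. This takes polynomially many bits per node. Pad the tree with blanks to a full infinite binary tree.

At each node, conditions (C1)–(C4) and the correctness of the liveness bits form a Boolean combination of polynomial size of two kinds of statement:

- statements about bits at that node and its neighbours;
- statements that a walk from a given vertex, following either graph edges or $\sigma$, reaches a vertex or edge with a locally checkable property.

A two-way alternating automaton checks a statement of the second kind by following the walk, remembering the state in $Z$, and rejecting infinite walks. It checks the negation with the dual states. It can also check the padding and run $\mathcal T$. For finite trees, it additionally requires every branch to reach a blank.

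The automaton has polynomially many states and a transition table of exponential size. Lemma 12 and Fact C complete the proof. ∎

### 6.3 Application to XPath

In [14], an XML element is represented by a node labelled with its type from $\Sigma$, followed by a chain of left children labelled with its attribute names from $\Sigma'$. The two children of the last node in the chain represent the element's first child and next sibling. Put
$$A=(\downarrow_0[\Sigma'])^*,\qquad \mathit{first}=A\downarrow_0[\Sigma],\qquad \mathit{next}=A\downarrow_1[\Sigma],\qquad @a=A\downarrow_0[a].$$

The next-sibling axis $\triangleright$ is $\mathit{next}$, and the child axis $\triangledown$ is $\mathit{first}\cdot\mathit{next}^*$. The other axes are obtained by star and converse. Being a correct representation is expressible by a data-free formula of polynomial size.

Regular XPath thus translates into our logic in polynomial time, preserving polarities. This proves the upper bound in the second part of Theorem 3. On finite trees, ExpTime-hardness holds already without data [4].

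Now take a safety forward query in the sense of [14, §5]. It has no upward or leftward axes, and each comparison has the form $\varepsilon/@a\bowtie p/@b$. Every occurrence of $\triangledown$, $\triangledown^*$ or $\triangleright^*$ is negative.

The query may contain positive equality tests $\varepsilon/@a=p/@b$, which we must eliminate. In such a test, the only axis that $p$ can use outside its qualifiers is $\triangleright$. So $p$ makes at most $|p|$ sibling moves.

For $0\le j\le|p|$, let $p_j$ be the path automaton for $p$ restricted to exactly $j$ sibling moves. It is obtained by a product with a counter. It selects either the $j$-th following sibling or nothing. Each of $@a$ and $\mathit{next}^j\,@b$ selects at most one node, so the test is equivalent to
$$\langle @a\rangle\wedge\bigvee_{j=0}^{|p|}\Bigl(\langle p_j\,@b\rangle\wedge\neg\langle @a\ne\mathit{next}^j\,@b\rangle\Bigr).$$

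The qualifiers of $p$ keep their polarity and are shared among the $p_j$. Replacing all positive equality tests in this way gives an admissible formula of polynomial size. The DTDs of [14] are safety tree automata, so Proposition 9 gives membership in ExpTime.

### 6.4 Hardness for safety forward XPath

It is ExpTime-hard to decide whether a formula $\chi$ of basic modal logic holds at every world of some nonempty Kripke model [6]. Put $\chi$ in negation normal form. Let its variables be $P_1,\dots,P_k$ and its diamond subformulas be $\Diamond\psi_1,\dots,\Diamond\psi_m$.

Use *world* element types $w_0,\dots,w_m$ and childless types $t_j,f_j,n_i$. The DTD requires a single root of type $w_0$, and gives every world element the children
$$(t_1|f_1)\cdots(t_k|f_k)\,(w_1|n_1)\cdots(w_m|n_m).$$

Let $W=w_0\vee\dots\vee w_m$. In the notation of [14], $p?$ means $\langle p\rangle$. Define a translation $\psi\mapsto\psi'$ that commutes with $\wedge$ and $\vee$, and satisfies
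$$P_j'=\neg(\triangledown[f_j]?),\qquad(\neg P_j)'=\neg(\triangledown[t_j]?),\qquad(\Box\psi)'=\neg(\triangledown[W\wedge\neg\psi']?),$$
$$(\Diamond\psi_i)'=\neg(\triangledown[n_i]?)\wedge\neg(\triangledown[w_i\wedge\neg\psi_i']?).$$

Disjunction is expressed by De Morgan's law, which preserves polarity. In the query $\varepsilon[\neg(\triangledown^*[W\wedge\neg\chi']?)]$, every axis occurs negatively. It is therefore a safety forward query, and it has polynomial size.

Suppose a document satisfies the query and the DTD. Its world elements form a Kripke model under the child relation, with $P_j$ true at the elements that have a child $t_j$. By induction, $\psi'$ implies $\psi$. So $\chi$ holds everywhere.

Conversely, take a model in which $\chi$ holds everywhere, and unravel it from any world. At each world, choose $t_j$ or $f_j$ according to the valuation. Take a witness as the child $w_i$ if $\Diamond\psi_i$ holds, and take the child $n_i$ otherwise. By induction, $\psi$ implies $\psi'$. So the document satisfies the query.

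This proves ExpTime-hardness. The query has no data tests, so it also gives the lower bound over arbitrary trees in the second part of Theorem 3. ∎
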